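\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capt}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Rearranged and signed potentials]{Schr\"odinger operators with measure data and rearranged or signed potentials}
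\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponce and Wilmet determined the finite measures $\mu$ for which the Dirichlet problem for $-\Delta u+Vu=\mu$ is solvable for all nonnegative $V\in L^p(\Omega)$. We answer this question for every rearrangement-invariant class of nonnegative potentials, including the rearrangements of a single function, and for every Banach function space. The Laplacian may be replaced by a divergence form operator with measurable coefficients. For the Hardy space $H^1(\Omega)$, the answer is that a logarithmic average of the $(N-2)$-dimensional density of $|\mu|$ is bounded at $|\mu|$-almost every point. We also show that the $L^p$ theorem holds without any sign condition for Baire generic potentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout the paper, $\Omega$ is a smooth bounded open subset of $\R^N$ with $N\ge2$, and $L=-\Div(A\nabla\,\cdot\,)$, where the matrix field $A$ is symmetric, bounded, measurable and uniformly elliptic. Given a measurable function $V$ and an element $\mu$ of the space $\cM(\Omega)$ of finite Borel measures, consider the problem
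\begin{equation}\label{eq:DP}
\left\{
\begin{alignedat}{2}
Lu+Vu&=\mu&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega.
\end{alignedat}
\right.
\end{equation}
As in \cite{LSW}, a solution is a function $u\in L^1(\Omega)$ such that $Vu\in L^1(\Omega)$ and $u=G(\mu-Vu)$, where $G$ is the Green operator of $L$. If one exists, we call $\mu$ \emph{good for $V$}. For $L=-\Delta$ this is the notion of solution used in \cite{PW}.

All measures are good for a nonnegative $V\in L^p(\Omega)$ when $p>N/2$, by a theorem of Stampacchia \cite{Sta}. For $L=-\Delta$ and $1\le p\le N/2$, Ponce and Wilmet \cite[Theorem 1]{PW} proved that $\mu$ is good for all nonnegative $V\in L^p(\Omega)$ exactly when it is diffuse with respect to the $(\Delta,L^p)$ capacity. This is a linear analogue of the theorem of Baras and Pierre \cite{BP}. For nonnegative potentials in the Hardy space $H^1(\Omega)=\{f|_\Omega:f\in H^1(\R^N)\}$, they showed that vanishing on the null sets of the Hausdorff measure $\cH^{N-2}$ is sufficient but, for $N\ge3$, not necessary \cite[Theorems 2 and 3]{PW}. They also suggested that signed potentials might be needed to characterize such measures.

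Later work describes the good measures of one fixed $V\ge0$. Orsina and Ponce \cite{OP} associate with $V$ a set $Z$ such that a nonnegative $\mu$ is good if and only if $\mu(Z)=0$. Klimsiak \cite{K1,K2} treats Dirichlet operators and identifies $Z$ through the fine topology. The set $Z$ lies where the Green potential of $V$ is infinite, and this gives sufficient conditions for a class of potentials. To obtain necessary conditions one has to build a bad potential inside the class. The construction in \cite{PW} uses Maz'ya's truncation, the Calder\'on--Zygmund inequality and the linear structure of $L^p$. We use instead a fixed point argument that needs none of them.

Let $f^*$ be the decreasing rearrangement of $|f|$. A \emph{rearrangement} of a nonnegative function $W$ is a nonnegative $V$ with $V^*=W^*$. We normalize the Newtonian potential of a nonnegative measure $\nu$ as
\[
\cN\nu(x)=\int_\Omega\gamma(|x-z|)\dd\nu(z),\qquad
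\gamma(t)=\begin{cases}t^{2-N}&\text{if }N\ge3,\\ \log(1+1/t)&\text{if }N=2.\end{cases}
\]
Banach function spaces $X$ on $\Omega$ and their associate spaces $X'$ are understood as in \cite{BS}. In particular, $L^\infty(\Omega)\subset X\subset L^1(\Omega)$. For a compact set $K\subset\Omega$, put
\[
\capt_{(\Delta,X)}(K)=\inf\bigl\{\|\Delta\zeta\|_X:\zeta\in C^\infty(\overline\Omega),\ \zeta\ge0,\ \zeta=0\text{ on }\partial\Omega,\ \zeta>1\text{ on }K\bigr\}.
\]
A measure is \emph{diffuse} for this capacity if it vanishes on the compact sets of capacity zero. When $W\in L^1(\Omega)$ is nonzero, we denote by $M_W$ the Marcinkiewicz space, whose norm and associate norm are
\[
\|f\|_{M_W}=\sup_{t>0}\frac{\int_0^tf^*}{\int_0^tW^*},\qquad\|u\|_{M_W'}=\int_0^{|\Omega|}W^*u^*.
\]

Every rearrangement-invariant class is a union of classes of rearrangements of single functions. Our first theorem therefore covers them all.

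\begin{theorem}\label{thm:W}
Let $W:\Omega\to[0,\infty)$ be measurable and $\mu\in\cM(\Omega)$. Problem \eqref{eq:DP} has a solution for every rearrangement $V$ of $W$ if and only if $\mu\ll\nu$ for some nonnegative $\nu\in\cM(\Omega)$ such that
\begin{equation}\label{eq:HL}
\int_0^{|\Omega|}W^*(t)\,(\cN\nu)^*(t)\dd t<\infty.
\end{equation}
For a nonzero $W\in L^1(\Omega)$, this holds if and only if $\mu$ is diffuse for the $(\Delta,M_W)$ capacity. For $W\notin L^1(\Omega)$, it holds only if $\mu=0$.
\end{theorem}

Note that the answer does not depend on $L$. For normed classes, invariance under rearrangement can be dropped. Given a family $\cQ$ of disjoint dyadic cubes contained in $\Omega$, let
\[
E_\cQ f=\sum_{Q\in\cQ}\chi_Q\fint_Qf.
\]
We say that $X$ has the \emph{averaging property} if these operators are uniformly bounded on $X$. This is so for all rearrangement-invariant spaces \cite[Theorem II.4.8]{BS}, and for all spaces on which the Hardy--Littlewood maximal operator is bounded.

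\begin{theorem}\label{thm:X}
For every Banach function space $X$ on $\Omega$ and every $\mu\in\cM(\Omega)$, the following are equivalent:
\begin{enumerate}[(i)]
\item problem \eqref{eq:DP} has a solution for every nonnegative $V\in X$;
\item $\mu$ is the strong limit in $\cM(\Omega)$ of measures $\tau_n$ with $G\tau_n\in X'$.
\end{enumerate}
If $X$ has the averaging property, they are also equivalent to each of:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\mu\ll\nu$ for some nonnegative $\nu\in\cM(\Omega)$ with $\cN\nu\in X'$;
\item $\mu$ is diffuse for the $(\Delta,X)$ capacity.
\end{enumerate}
\end{theorem}

The case $X=L^p(\Omega)$, $L=-\Delta$ is \cite[Theorem 1]{PW}. The second part of the theorem fails for general $X$; see Remark~\ref{rem:avg}.

These conditions can be tested on the masses of balls. For $r>0$, introduce the truncated potential
\begin{equation}\label{eq:Nr}
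\cN_r\nu(x)=\int_\Omega\gamma(\max\{r,|x-z|\})\dd\nu(z)=\int_r^\infty\nu(B(x,s))\,|\gamma'(s)|\dd s.
\end{equation}
Let $\psi:[0,\infty)\to[0,\infty]$ be nondecreasing, finite near $0$ and not identically zero, and set
\[
\Psi(t)=\int_0^t\psi,\qquad\Phi(s)=\sup_{t\ge0}\,\{st-\Psi(t)\}.
\]
Every Orlicz space $L^\Phi(\Omega)$ arises in this way, and its associate space is $L^\Psi(\Omega)$. No doubling condition is imposed.

\begin{theorem}\label{thm:Orlicz}
A measure $\mu\in\cM(\Omega)$ is good for every nonnegative $V\in L^\Phi(\Omega)$ if and only if, for $|\mu|$-almost every $x$, there exists $\eps>0$ such that
\begin{equation}\label{eq:test}
\int_0^1\psi\bigl(\eps\,\cN_r|\mu|(x)\bigr)\,r\dd r<\infty.
\end{equation}
Moreover, if $W\in L^1(\Omega)$ is nonnegative and nonzero, then $\mu$ is good for every rearrangement of $W$ if and only if it passes this test for some $\psi$ such that $W\in L^\Phi(\Omega)$.
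\end{theorem}

For $\psi(t)=t^{p'-1}$, this is a form of the criterion of Hedberg and Wolff \cite{HW}. The choice $\psi(t)=e^t$ closes the gap between Theorems 2 and 3 of \cite{PW}.

\begin{theorem}\label{thm:Hardy}
Problem \eqref{eq:DP} has a solution for every nonnegative $V\in H^1(\Omega)$ if and only if
\begin{equation}\label{eq:density}
\limsup_{r\to0}\frac1{|\log r|}\int_r^1\frac{|\mu|(B(x,s))}{s^{N-2}}\frac{\dd s}{s}<\infty\quad\text{for $|\mu|$-almost every }x.
\end{equation}
Equivalently, $\mu$ is diffuse for the $(\Delta,L\log L)$ capacity.
\end{theorem}

The quantity in \eqref{eq:density} is the upper order-two density of Bedford and Fisher \cite{BF}. By comparison, $\mu$ vanishes on $\cH^{N-2}$-null sets exactly when $|\mu|(B(x,s))/s^{N-2}$ itself stays bounded at $|\mu|$-almost every $x$. We shall see that for $N\ge3$ no rearrangement-invariant class of nonnegative potentials singles out these measures. An $L\log L$ capacity was used by V\'eron \cite{V} for the equation $-\Delta u+e^u-1=\mu$.

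Finally, we remove the sign condition. One cannot ask for solvability for \emph{every} signed $V$: if $\lambda_1$ is the first eigenvalue of $L$, then Lebesgue measure is not good for $V=-\lambda_1$. However, the theorem of Ponce and Wilmet remains true for generic potentials.

\begin{theorem}\label{thm:signed}
Let $Y=L^p(\Omega)$ with $1\le p\le N/2$, or let $Y=H^1(\Omega)$ with $N\ge3$ and $p=1$.
\begin{enumerate}[(i)]
\item For all $V$ in a dense $G_\delta$ subset of $Y$, problem \eqref{eq:DP} has a solution for every $\mu\in\cM(\Omega)$ that is diffuse for the $(\Delta,L^p)$ capacity.
\item If $\mu$ is not diffuse for this capacity, then \eqref{eq:DP} has no solution for all $V$ in a dense $G_\delta$ subset of $Y$.
\end{enumerate}
\end{theorem}

Here $H^1(\Omega)$ carries the quotient norm, and uniqueness is not asserted. The $(\Delta,L^1)$ capacity has the same null sets as the Newtonian capacity \cite[Section 1]{PW}. Thus signed Hardy potentials detect the Newtonian capacity, and not $\cH^{N-2}$.

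Section~\ref{sec:green} collects facts about Green operators. In Section~\ref{sec:approx} we approximate good measures by means of a fixed point argument, and in Section~\ref{sec:whitney} we pass from signed to nonnegative measures. Theorems~\ref{thm:W} and~\ref{thm:X} follow in Section~\ref{sec:main}. Sections~\ref{sec:orlicz}, \ref{sec:hardy} and~\ref{sec:signed} contain the proofs of Theorems~\ref{thm:Orlicz}, \ref{thm:Hardy} and~\ref{thm:signed}.

\section{Green operators and good measures}\label{sec:green}

We identify $f\in L^1(\Omega)$ with the measure $f\dd x$, and write $\|\cdot\|$ for the total variation and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Weak* convergence of measures is tested on continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. The cone of bounded nonnegative functions is $L^\infty_+$. Since $t^{N-1}\gamma(t)$ is nondecreasing,
\begin{equation}\label{eq:doubling}
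\gamma(at)\le\gamma(t)\le a^{N-1}\gamma(at)\quad\text{for }a\ge1.
\end{equation}

Given $P\in L^\infty_+$ and a bounded $f$, let $G_Pf\in W^{1,2}_0(\Omega)$ solve $L\zeta+P\zeta=f$. This function is H\"older continuous on $\overline\Omega$, with norm controlled by $\|f\|_q$ for $q>N/2$. For $\tau\in\cM(\Omega)$, define $G_P\tau\in L^1(\Omega)$ by requiring $\int f\,G_P\tau=\int G_Pf\dd\tau$ for all bounded $f$. We put $G=G_0$. The following facts are classical; see \cite{LSW,Sta,GW}, and \cite{KN} for $N=2$.
\begin{enumerate}[(G1)]
\item The operator $G:\cM(\Omega)\to L^1(\Omega)$ is bounded and injective. It maps weak* convergent sequences to strongly convergent ones.
\item It has a symmetric kernel with $0\le G(x,y)\le C\gamma(|x-y|)$. For each compact $F\subset\Omega$ there are $c_F,C_F>0$ such that $G(x,y)\ge c_F\gamma(|x-y|)-C_F$ for $x\in F$ and $y\in\Omega$.
\end{enumerate}
The maximum principle gives $G_PP\le1$, and $0\le G_Pf\le Gf$ for $f\ge0$. Dualizing these inequalities and the resolvent identities, we get
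\begin{gather}
|G_P\tau|\le G_P|\tau|\le G|\tau|,\qquad\|PG_P\tau\|_1\le\|\tau\|,\label{eq:abs}\\
G_P\tau=G(\tau-PG_P\tau),\qquad G\tau=G_P(\tau+PG\tau).\label{eq:res}
\end{gather}
In particular, a solution $u$ of \eqref{eq:DP}, with $V$ of any sign, satisfies
\begin{equation}\label{eq:change}
u=G_P(\mu-Vu+Pu)\quad\text{for every }P\in L^\infty_+,
\end{equation}
and $G_P\mu$ is the unique solution with potential $P$.

The next lemma is well known for the Laplacian \cite{PW,OP}.

\begin{lemma}\label{lem:good}
Let $V\ge0$ be measurable. The measures that are good for $V$ form a closed subspace of $\cM(\Omega)$. If $\nu\in\cM(\Omega)$ is nonnegative and $V\cN\nu\in L^1(\Omega)$, this subspace contains every $\mu\ll\nu$. In particular, it contains $L^1(\Omega)$ when $V\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $V_k=\min\{V,k\}$. If $u$ solves \eqref{eq:DP}, then \eqref{eq:change} and \eqref{eq:abs} give $\|V_ku\|_1\le\|\mu\|+\|(V-V_k)u\|_1$. Hence $\|Vu\|_1\le\|\mu\|$, and so $\|u\|_1\le C\|\mu\|$. Closedness follows from these estimates and linearity.

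For the second assertion, we may then assume that $|\mu|\le m\nu$ for some $m$. The functions $u_k=G_{V_k}\mu=G(\mu-V_ku_k)$ satisfy $|u_k|\le Cm\,\cN\nu$. By \eqref{eq:abs} and (G1), a subsequence converges in $L^1(\Omega)$ and almost everywhere to some $u$. Along it, $V_ku_k\to Vu$ in $L^1(\Omega)$ by dominated convergence, so $u$ is a solution. For the last assertion, take for $\nu$ the Lebesgue measure on $\Omega$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\mu\in\cM(\Omega)$. If $P_j\to P$ weak* in $L^\infty_+$, then $G_{P_j}\mu\to G_P\mu$ in $L^1(\Omega)$ and $\|P_jG_{P_j}\mu\|_1\to\|PG_P\mu\|_1$.
\end{lemma}

\begin{proof}
The sequence $u_j=G_{P_j}\mu=G(\mu-P_ju_j)$ is relatively compact in $L^1(\Omega)$. If a subsequence converges to $u$, then along it $P_ju_j\to Pu$ and $P_j|u_j|\to P|u|$ weakly in $L^1(\Omega)$. Thus $u=G(\mu-Pu)$, that is, $u=G_P\mu$. Both assertions follow.
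\end{proof}

\section{Strong approximation of good measures}\label{sec:approx}

The necessity parts of Theorems~\ref{thm:W} and~\ref{thm:X} rest on the following statement.

\begin{proposition}\label{prop:approx}
Let $\mu\in\cM(\Omega)$, and assume one of the following:
\begin{enumerate}[(a)]
\item $X$ is a Banach function space and $\mu$ is good for every nonnegative $V\in X$;
\item $X=M_W$, where $W\in L^1(\Omega)$ is nonnegative and nonzero, and $\mu$ is good for every rearrangement of $W$.
\end{enumerate}
Then $\mu$ is the strong limit of measures $\tau_n$ with $G\tau_n\in X'$.
\end{proposition}

We need three lemmas. Call a nonempty set $S\subset L^\infty_+$ \emph{admissible} if $0\in S$ and, for every $k\ge1$, the weak* closure $\cC_k$ of $\{P\in S:P\le k\}$ is convex. Write
\[
\|u\|_S=\sup_{P\in S}\int_\Omega P|u|.
\]
The idea of the first lemma is to choose a potential that maximizes the absorption of its own solution. It plays the role of the potential $g(u)/u$ that links semilinear and Schr\"odinger equations; see for instance \cite{AM}.

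\begin{lemma}\label{lem:fixed}
If $S$ is admissible and $\mu\in\cM(\Omega)$, there exists $\tau\in\cM(\Omega)$ such that
\[
\|G\tau\|_S\le\|\mu\|,\qquad\|\mu-\tau\|\le\sup_{P\in S}\|PG_P\mu\|_1,\qquad\|G\tau\|_1\ge\inf_{P\in S}\|G_P\mu\|_1.
\]
\end{lemma}

\begin{proof}
We use Fan's inequality \cite{Fan}. It applies to a compact convex subset $\cC$ of a Hausdorff topological vector space, and a function $\phi(P,Q)$ on $\cC\times\cC$ that is continuous in $P$, concave in $Q$ and zero on the diagonal. It provides $P\in\cC$ with $\phi(P,Q)\le0$ for all $Q\in\cC$.

The set $\cC_k$ is convex, weak* compact and metrizable. By Lemma~\ref{lem:cont}, we may take $\phi(P,Q)=\int_\Omega(Q-P)|G_P\mu|$ on $\cC_k$. We obtain $P_k\in\cC_k$ such that $u_k=G_{P_k}\mu$ satisfies
\begin{equation}\label{eq:max}
\int_\Omega Q|u_k|\le\int_\Omega P_k|u_k|\le\|\mu\|\quad\text{for all }Q\in\cC_k.
\end{equation}
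Along a subsequence, $\mu-P_ku_k$ converges weak* to some $\tau$, and then $u_k\to G\tau$ in $L^1(\Omega)$. Each $Q\in S$ belongs to $\cC_k$ for large $k$, so \eqref{eq:max} yields the first inequality. Since $P_k$ is a weak* limit of elements of $S$, Lemma~\ref{lem:cont} gives
\[
\|P_ku_k\|_1\le\sup_{P\in S}\|PG_P\mu\|_1,\qquad\|u_k\|_1\ge\inf_{P\in S}\|G_P\mu\|_1.
\]
The other two inequalities follow in the limit.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\mu$ be good for a potential $V$ of any sign. If $P_n\in L^\infty_+$, $P_n\le|V|$ and $\|P_n\|_1\to0$, then $\|P_nG_{P_n}\mu\|_1\to0$.
\end{lemma}

\begin{proof}
Let $u$ be a solution. By \eqref{eq:change},
\[
G_{P_n}\mu=u-G_{P_n}(P_nu)+G_{P_n}(Vu).
\]
Hence \eqref{eq:abs} gives, for every bounded $f$,
\[
\|P_nG_{P_n}\mu\|_1\le2\|P_nu\|_1+\|Vu-f\|_1+C\|f\|_\infty\|P_n\|_1.
\]
The first term tends to zero by dominated convergence, since $|P_nu|\le|Vu|$ and $P_n\to0$ in measure. The third one also tends to zero, and the second can be made arbitrarily small.
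\end{proof}

Assertion (i) of the last lemma is a variant of the classical convexity of the weak closure of a set of rearrangements \cite{Bur}.

\begin{lemma}\label{lem:rearr}
Let $W:\Omega\to[0,\infty)$ be measurable. For $n\ge1$, set
\[
S_n(W)=\bigl\{P\in L^\infty_+:|\{P>\lambda\}|\le2^{-n}|\{W>\lambda\}|\text{ for all }\lambda>0\bigr\}.
\]
\begin{enumerate}[(i)]
\item The set $S_n(W)$ is admissible.
\item For $u\in L^1(\Omega)$, we have $\|u\|_{S_n(W)}\ge2^{-n}\int_0^{|\Omega|}W^*u^*$.
\item If $P_n\in S_n(W)$ for each $n\ge1$, some rearrangement $V$ of $W$ satisfies $V\ge P_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Elements of $S_n(W)$ are uniform limits from below of simple elements of $S_n(W)$. It is thus enough to show that $(P+P')/2\in\cC_k$ when $P,P'\in S_n(W)$ are simple and at most $k$.

Fix $g_1,\dots,g_m\in L^1(\Omega)$. Consider the finite family formed by the functions $Pg_j$ and $P'g_j$ and the characteristic functions of the superlevel sets of $P$ and $P'$. Lyapunov's convexity theorem gives a set $B\subset\Omega$ with $\int_Bh=\frac12\int_\Omega h$ for every $h$ in this family. Then $P\chi_B+P'\chi_{\Omega\setminus B}$ belongs to $S_n(W)$ and is at most $k$. It has the same integral as $(P+P')/2$ against each $g_j$.

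(ii) By Ryff's theorem \cite[Theorem II.7.5]{BS}, each nonnegative measurable function $f$ on $\Omega$ can be written as $f^*\circ\pi$, with $\pi:\Omega\to(0,|\Omega|)$ measure preserving. Choose $\pi$ for $f=|u|$, and recall that $W^*=0$ on $[|\Omega|,\infty)$. The functions $\min\{k,W^*(2^n\pi)\}$ belong to $S_n(W)$. Letting $k\to\infty$, we get
\[
\|u\|_{S_n(W)}\ge\int_0^{|\Omega|}W^*(2^nt)u^*(t)\dd t\ge2^{-n}\int_0^{|\Omega|}W^*(s)u^*(s)\dd s.
\]

(iii) The function $P=\sup_nP_n$ satisfies $|\{P>\lambda\}|\le|\{W>\lambda\}|$ for all $\lambda>0$. So it is finite almost everywhere, and $P^*\le W^*$. Write $P=P^*\circ\pi$ and take $V=W^*\circ\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
In case (a), let $S_n$ be the convex set $\{P\in L^\infty_+:\|P\|_X\le2^{-n}\}$. In case (b), let $S_n=S_n(W)$. In both cases $S_n$ is admissible, $\|u\|_{S_n}\ge2^{-n}\|u\|_{X'}$, and $\|P\|_1\le C2^{-n}$ for $P\in S_n$. Put
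\[
a_n=\sup_{P\in S_n}\|PG_P\mu\|_1\le\|\mu\|.
\]
Lemma~\ref{lem:fixed} provides $\tau_n$ with $G\tau_n\in X'$ and $\|\mu-\tau_n\|\le a_n$.

Choose $P_n\in S_n$ with $\|P_nG_{P_n}\mu\|_1\ge a_n/2$. All the $P_n$ are dominated by one potential for which $\mu$ is good. In case (a) it is $\sum_nP_n$, and in case (b) it comes from Lemma~\ref{lem:rearr}(iii). By Lemma~\ref{lem:decay}, $a_n\to0$.
\end{proof}

\section{From signed to nonnegative measures}\label{sec:whitney}

Let $\cD_X$ be the set of measures that satisfy condition (iii) of Theorem~\ref{thm:X}. If $\nu_j\ge0$ and $\cN\nu_j\in X'$, then $\nu=\sum_j\eps_j\nu_j$ is finite and $\cN\nu\in X'$ for sufficiently small $\eps_j>0$. Hence $\cD_X$ is a closed subspace of $\cM(\Omega)$. It contains $L^1(\Omega)$.

The measures $\tau_n$ above are signed, so their potentials could belong to $X'$ merely through cancellation. We now exclude this.

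\begin{proposition}\label{prop:positive}
Suppose that $X$ has the averaging property. If $\tau\in\cM(\Omega)$ and $G\tau\in X'$, then $\tau\in\cD_X$.
\end{proposition}

The proof relies on a pointwise estimate.

\begin{lemma}\label{lem:whitney}
Let $\tau\in\cM(\Omega)$, let $F\subset\Omega$ be compact with $|F|=0$, and let $\delta>0$. There exist a compact set $K\subset F$ with $\tau^+(F\setminus K)\le\delta$, a family $\cQ$ of disjoint dyadic cubes in $\Omega$, and a constant $C$, such that
\[
\cN(\tau^+\lfloor_K)\le C\bigl(1+E_\cQ|G\tau|\bigr)\quad\text{almost everywhere in }\Omega.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\tau^+\lfloor_F$ and $\beta=\tau^-$, so that $G\tau\ge G\alpha-G\beta$. We may assume that $\|\alpha\|>\delta$, since otherwise $K=\emptyset$ will do. As $\alpha\perp\beta$, the differentiation theorem for measures \cite[Chapter 2]{Mat} shows that $\beta(B(x,s))/\alpha(B(x,s))\to0$ as $s\to0$, for $\alpha$-almost every $x$.

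Let $\eta>0$, to be fixed below in terms of $F$, $L$ and $\Omega$ only. There are $s_0>0$ and a compact set $K\subset F$ with $\alpha(F\setminus K)\le\delta$ such that $\beta(B(x,s))\le\eta\,\alpha(B(x,s))$ for $x\in K$ and $s\le s_0$. By \eqref{eq:Nr},
\begin{equation}\label{eq:small}
\cN_r\beta(x)\le\eta\,\cN_r\alpha(x)+\gamma(s_0)\|\beta\|\quad\text{for }x\in K\text{ and }r>0.
\end{equation}

Take a Whitney decomposition of $\R^N\setminus K$ into dyadic cubes with $\diam Q\le\dist(Q,K)\le4\diam Q$. Let $\cQ$ consist of the cubes with $5\diam Q<\dist(F,\partial\Omega)$, which lie in $\Omega$. On the other cubes $\cN(\tau^+\lfloor_K)$ is bounded, and $|K|=0$. It therefore suffices to prove the estimate on each $Q\in\cQ$, with a uniform constant.

Let $r=\diam Q$, and pick $x\in K$ with $|x-y|\le5r$ for all $y\in Q$. Write $m(z)=\max\{r,|x-z|\}$. For $y\in Q$ we have $|y-z|\le6m(z)$ for every $z$, and $m(z)\le6|y-z|$ when $z\in K$. By \eqref{eq:doubling} and (G2), it follows that
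\begin{equation}\label{eq:onQ}
G\alpha\ge c_1\cN_r\alpha(x)-C_F\|\alpha\|\quad\text{and}\quad\cN(\tau^+\lfloor_K)\le6^{N-1}\cN_r\alpha(x)\quad\text{in }Q,
\end{equation}
where $c_1=6^{1-N}c_F$. Next, for every $z$,
\[
\fint_Q\gamma(|y-z|)\dd y\le C_N\gamma(m(z)).
\]
Indeed, if $|x-z|\ge10r$, then $|y-z|\ge m(z)/2$ on $Q$. Otherwise $Q\subset B(z,15r)$, and the average is at most $C_N\gamma(15r)$ by \eqref{eq:doubling}. Consequently $\fint_QG\beta\le c_2\cN_r\beta(x)$, with $c_2$ depending only on $L$ and $\Omega$.

Fix $\eta=c_1/(2c_2)$. Combining the last bound with \eqref{eq:small} and \eqref{eq:onQ}, we find
\[
\fint_Q|G\tau|\ge\fint_QG\alpha-\fint_QG\beta\ge\frac{c_1}2\cN_r\alpha(x)-C,
\]
with $C$ independent of $Q$. The second inequality in \eqref{eq:onQ} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Since $\int|f|\,E_\cQ|u|=\int|u|\,E_\cQ|f|$, the operators $E_\cQ$ are also bounded on $X'$. Thus the measures $\tau^+\lfloor_K$ of Lemma~\ref{lem:whitney} belong to $\cD_X$. By inner regularity, the singular part of $\tau^+$ is a strong limit of such measures. Its absolutely continuous part is in $L^1(\Omega)\subset\cD_X$. Hence $\tau^+\in\cD_X$, and the same argument applies to $-\tau$.
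\end{proof}

\section{Proofs of Theorems \ref{thm:W} and \ref{thm:X}}\label{sec:main}

We denote by $\cQ_j$ the family of dyadic cubes of side $2^{-j}$ contained in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Proposition~\ref{prop:approx} shows that (i) implies (ii). Conversely, let $V\in X$ be nonnegative and $w=G\tau\in X'$. Then $Vw\in L^1(\Omega)$, and $w$ solves \eqref{eq:DP} with datum $\tau+Vw$. By Lemma~\ref{lem:good}, the datum $Vw$ is good for $V$. Hence so are $\tau$ and all strong limits of such measures.

Assume now the averaging property. Then (ii) implies (iii) by Proposition~\ref{prop:positive}, because $\cD_X$ is closed.

Suppose that (iii) holds. Any $\zeta$ in the definition of $\capt_{(\Delta,X)}(K)$ satisfies $\zeta\le C\,\cN|\Delta\zeta|$, whence
\[
\nu(K)\le\int_\Omega\zeta\dd\nu\le C\int_\Omega|\Delta\zeta|\,\cN\nu\le C\|\Delta\zeta\|_X\|\cN\nu\|_{X'}.
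\]
So $\nu$ is diffuse, and (iv) follows.

Finally, suppose that (iv) holds, and let $V\in X$ be nonnegative. We claim that every compact set $K\subset\Omega$ on which $\cN V=\infty$ has capacity zero. Let $\Gamma$ be the Green operator of $-\Delta$, and let $m>0$. By (G2), the continuous functions $\Gamma V_k$, where $V_k=\min\{V,k\}$, increase to infinity on $K$. By compactness, $\Gamma V_k>m$ on $K$ for some $k$.

As $j\to\infty$, $E_{\cQ_j}V_k\to V_k$ in every $L^q(\Omega)$ with $q<\infty$. Thus $\Gamma(E_{\cQ_j}V_k)>m$ on $K$ for some $j$. Cutting off near the faces of the cubes, we get $f\in C_c^\infty(\Omega)$ such that $0\le f\le E_{\cQ_j}V$ and $\Gamma f>m$ on $K$. The function $\zeta=\Gamma f/m$ then gives $\capt_{(\Delta,X)}(K)\le C\|V\|_X/m$. Since $m$ is arbitrary, the claim is proved.

By the Hahn decomposition and inner regularity, $\cN V$ is therefore finite $|\mu|$-almost everywhere. The measure $\nu=(1+\cN V)^{-1}|\mu|$ satisfies $\mu\ll\nu$ and
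\[
\int_\Omega V\cN\nu=\int_\Omega\cN V\dd\nu\le\|\mu\|.
\]
Lemma~\ref{lem:good} yields (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
If \eqref{eq:HL} holds, the Hardy--Littlewood inequality gives $V\cN\nu\in L^1(\Omega)$ for every rearrangement $V$ of $W$. Sufficiency then follows from Lemma~\ref{lem:good}.

Conversely, let $\mu$ be good for all rearrangements of $W$. If $W=0$, take $\nu=|\mu|$. If $W\in L^1(\Omega)$ is nonzero, Proposition~\ref{prop:approx} shows that $\mu$ satisfies condition (ii) of Theorem~\ref{thm:X} with $X=M_W$. For this space, condition (iii) is the one in \eqref{eq:HL}, and it is equivalent to (ii) and to (iv).

It remains to show that $\mu=0$ when $W\notin L^1(\Omega)$. In this case $\int_0^tW^*=\infty$ for every $t>0$. By Lemma~\ref{lem:rearr}(ii), $\|v\|_{S_n(W)}$ is then finite only for $v=0$. Apply Lemma~\ref{lem:fixed} with $S=S_n(W)$ to the measure $\sigma=|\mu|+\mathrm{d}x$. Its first inequality forces $G\tau=0$, and its third one gives $P_n\in S_n(W)$ with $\|G_{P_n}\sigma\|_1\le2^{-n}$.

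By \eqref{eq:abs}, $G_{P_n}|\mu|\to0$ and $G_{P_n}f\to0$ in $L^1(\Omega)$ for every bounded $f$. By density, the latter holds for all $f\in L^1(\Omega)$. Take $V$ from Lemma~\ref{lem:rearr}(iii), and let $u$ be a solution for this potential. Since $0\le P_n\le V$, \eqref{eq:change} gives
\[
|u|\le G_{P_n}|\mu|+G_{P_n}(V|u|)\to0\quad\text{in }L^1(\Omega).
\]
Thus $u=0$. Then $G\mu=0$, and $\mu=0$ by (G1).
\end{proof}

\begin{remark}\label{rem:avg}
Without the averaging property, (i) implies neither (iii) nor (iv). Let $L=-\Delta$, $N\ge3$ and $0\in\Omega$. For large $j$, take balls $B_j=B(x_j,4^{-j})$ with $|x_j|=2^{-j}$, and set
\[
w=1+\sum_j\frac{|x_j|^{N-2}}{|B_j|}\chi_{B_j}\in L^1(\Omega),\qquad\|f\|_X=\|f/w\|_\infty.
\]
Then $X'=L^1(w\dd x)$ and $\cN w(0)=\infty$, so $\delta_0$ fails (iii). It fails (iv) as well: $w$ is an increasing limit of nonnegative functions in $C_c^\infty(\Omega)$, which shows that $\{0\}$ has capacity zero.

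Now take rescaled cut-off functions $\varphi_j\in C_c^\infty(2B_j)$ that equal $1$ on $B_j$. We have $\|\Delta(\varphi_jG\delta_0)\|_1\le C2^{-j(N-2)}$. Hence $u=(1-\sum_j\varphi_j)G\delta_0$ equals $G(\delta_0+f)$ for some $f\in L^1(\Omega)$. As $u$ vanishes on each $B_j$, it belongs to $X'$. Both $\delta_0+f$ and $f$ therefore satisfy (i), and so does $\delta_0$.
\end{remark}

\section{A pointwise criterion: proof of Theorem \ref{thm:Orlicz}}\label{sec:orlicz}

We start from an Orlicz version of Wolff's inequality \cite{HW}. Its proof is a continuous form of the summation by parts used in \cite{COV}.

\begin{lemma}\label{lem:wolff}
Let $\nu\in\cM(\Omega)$ be nonnegative with compact support in $\Omega$. Then $\cN\nu\in L^\Psi(\Omega)$ if and only if, for some $\eps>0$,
\[
\int_\Omega\int_0^1\psi\bigl(\eps\,\cN_r\nu(x)\bigr)\,r\dd r\dd\nu(x)<\infty.
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball that contains the $1$-neighborhood of $\Omega$. Since $\cN\nu$ is bounded outside $\Omega$, we may replace $L^\Psi(\Omega)$ by $L^\Psi(B)$. The function $r\mapsto\cN_r\nu(y)$ is locally Lipschitz and nonincreasing, and it tends to $\cN\nu(y)$ as $r\to0$. A change of variables based on \eqref{eq:Nr} gives, in $[0,\infty]$,
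\[
\Psi(\eps\cN\nu(y))=\Psi(\eps\cN_1\nu(y))+\eps\int_0^1\psi(\eps\cN_r\nu(y))\,\nu(B(y,r))\,|\gamma'(r)|\dd r.
\]
For small $\eps$, the first term on the right is bounded. By Tonelli's theorem, the integral of the second one over $y\in B$ is
\[
\eps\int_\Omega\int_0^1\Bigl(\int_{B(x,r)}\psi(\eps\cN_r\nu(y))\dd y\Bigr)|\gamma'(r)|\dd r\dd\nu(x).
\]
When $|x-y|<r$, \eqref{eq:doubling} shows that $\cN_r\nu(y)$ and $\cN_r\nu(x)$ agree up to a factor $2^{N-1}$. Moreover, $r^N|\gamma'(r)|$ is comparable to $r$ on $(0,1)$. Since $\psi$ is nondecreasing, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Orlicz}]
Let $X=L^\Phi(\Omega)$. By Theorem~\ref{thm:X}, the first assertion says that $\mu\in\cD_X$ exactly when $\mu$ passes the test.

Suppose that it does. Let $T_k$ be the Borel set where the integral in \eqref{eq:test}, with $\eps=1/k$, is at most $k$. These sets increase and cover $|\mu|$-almost all of $\Omega$. For compact $K\subset T_k$, Lemma~\ref{lem:wolff} gives $\cN(|\mu|\lfloor_K)\in X'$. The corresponding measures $\mu\lfloor_K$ approximate $\mu$ strongly, so $\mu\in\cD_X$.

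Conversely, let $\mu\ll\nu$ with $\cN\nu\in X'$, and put $\nu_K=\nu\lfloor_K$ for a compact set $K\subset\Omega$. For $\nu_K$-almost every $x$, the differentiation theorem gives
\[
C(x)=\sup_{s>0}\frac{|\mu|(B(x,s))}{\nu_K(B(x,s))}<\infty,
\]
and then $\cN_r|\mu|(x)\le C(x)\,\cN_r\nu_K(x)$ for all $r$. By Lemma~\ref{lem:wolff}, \eqref{eq:test} holds at $\nu_K$-almost every $x$ for some $\eps=\eps(x)$. As $K$ is arbitrary, it holds $\nu$-almost everywhere, hence $|\mu|$-almost everywhere.

In the second assertion, sufficiency follows from the first. For necessity, take $\nu$ from Theorem~\ref{thm:W}, and assume as we may that $\nu\ne0$. Put
\[
d(\lambda)=|\{x\in\Omega:\cN\nu(x)>\lambda\}|,\qquad\psi(\lambda)=W^*(d(\lambda)).
\]
This $\psi$ is nondecreasing, finite near $0$ and not identically zero. The integral in \eqref{eq:HL} equals $I=\int_0^\infty\int_0^{d(\lambda)}W^*(t)\dd t\dd\lambda$. Since $\Phi(s)=\int_0^\infty(s-\psi(\lambda))^+\dd\lambda$, we obtain
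\begin{gather*}
\int_\Omega\Psi(\cN\nu)=\int_0^\infty W^*(d(\lambda))\,d(\lambda)\dd\lambda\le I,\\
\int_\Omega\Phi(W)=\int_0^\infty\int_0^{|\Omega|}\bigl(W^*(t)-W^*(d(\lambda))\bigr)^+\dd t\dd\lambda\le I.
\end{gather*}
Thus $W\in L^\Phi(\Omega)$ and $\mu\in\cD_{L^\Phi}$, so $\mu$ passes the test for this $\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:Hardy} and the role of $\cH^{N-2}$}\label{sec:hardy}

We use two results of Stein \cite{St69,St93}. First, a nonnegative function in $H^1(\Omega)$ belongs to $L\log L$ on compact subsets of $\Omega$. Second, a compactly supported $L\log L$ function with zero integral belongs to $H^1(\R^N)$. Correcting the integral outside $\Omega$, one deduces that $L\log L(\Omega)\subset H^1(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:Hardy}]
Let $X=L\log L(\Omega)$. If $\mu$ is good for all nonnegative $V\in H^1(\Omega)$, it is good for all nonnegative $V\in X$, and so $\mu\in\cD_X$.

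Conversely, let $\mu\ll\nu$ with $\cN\nu\in X'$, and let $V\in H^1(\Omega)$ be nonnegative. For compact $K\subset\Omega$, the function $\cN(\nu\lfloor_K)$ belongs to $X'$ and is bounded outside a compact subset of $\Omega$. Hence $V\cN(\nu\lfloor_K)\in L^1(\Omega)$. By Lemma~\ref{lem:good}, each $\mu\lfloor_K$ is good for $V$, and therefore so is $\mu$.

The statement about capacity now follows from Theorem~\ref{thm:X}. To obtain \eqref{eq:density}, apply Theorem~\ref{thm:Orlicz} with $\psi(t)=e^t$, for which $L^\Phi(\Omega)=X$. By monotonicity in $r$,
\[
\frac{r^2}2\,e^{\eps\cN_r|\mu|(x)}\le\int_0^1e^{\eps\cN_s|\mu|(x)}s\dd s\quad\text{for }0<r<1.
\]
So \eqref{eq:test} implies $\cN_r|\mu|(x)=O(|\log r|)$ as $r\to0$. This bound in turn implies \eqref{eq:test} for small $\eps$. By \eqref{eq:Nr}, it is the same as \eqref{eq:density}.
\end{proof}

\begin{corollary}
Let $N\ge3$, and let $\mathcal V$ be a class of nonnegative potentials that is invariant under rearrangement. The measures that are good for all $V\in\mathcal V$ cannot be exactly those that vanish on $\cH^{N-2}$-null sets.
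\end{corollary}

\begin{proof}
Suppose that they are. Let $D\subset\Omega$ be a flat compact disc of dimension $N-2$, let $\mu=\cH^{N-2}\lfloor_D$, and let $W\in\mathcal V$. Take $\nu$ from Theorem~\ref{thm:W}. There is a set $K\subset D$ with $\mu(K)>0$ and $\mu\lfloor_K\le C\nu$. By Lebesgue's density theorem, there are $s_0>0$ and $K'\subset K$ with $\mu(K')>0$ such that $\nu(B(x,s))\ge cs^{N-2}$ for $x\in K'$ and $s\le s_0$.

For small $r$, it follows from \eqref{eq:Nr} and \eqref{eq:doubling} that $\cN\nu\ge c|\log r|$ on the $r$-neighborhood of $K'$. This neighborhood has volume at least $cr^2$. Hence $(\cN\nu)^*(t)\ge c|\log t|$ for small $t$, and \eqref{eq:HL} forces $W\in L\log L(\Omega)$.

Thus $\mathcal V\subset H^1(\Omega)$. By \cite[Theorem 3 and Proposition 5.1]{PW}, some positive measure with $\cH^{N-2}$-null support is good for all nonnegative $V\in H^1(\Omega)$ when $L=-\Delta$. By Theorem~\ref{thm:Hardy}, it is so for every $L$, which is a contradiction.
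\end{proof}

\section{Signed potentials: proof of Theorem \ref{thm:signed}}\label{sec:signed}

Let $Y$ and $p$ be as in Theorem~\ref{thm:signed}. We have continuous inclusions $L^{N/2}(\Omega)\subset Y\subset L^p(\Omega)$, and bounded functions are dense in $Y$. For $H^1(\Omega)$, these facts follow from the atomic decomposition \cite[Chapter III]{St93}. The main point is solvability for integrable data.

\begin{proposition}\label{prop:onto}
For all $V$ in a dense $G_\delta$ subset of $Y$, every $f\in L^1(\Omega)$ is good for $V$.
\end{proposition}

A small potential concentrated on tiny balls can act as a family of point sources. This mechanism is familiar from counterexamples to unique continuation \cite{KNa,KT}. We use it in the following form.

\begin{lemma}\label{lem:sources}
Let $V,f\in L^\infty(\Omega)$ with $f\ne0$, and let $\eps>0$. There exist $g,h\in L^\infty(\Omega)$ such that
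\[
\|h\|_{N/2}\le\eps,\qquad\|g\|_1\le3\|f\|_1,\qquad\|g+(V+h)Gg-f\|_1\le\eps.
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<1$. By (G1), there are distinct points $x_1,\dots,x_m\in\Omega$ and nonzero numbers $c_i$ such that $\sum_i|c_i|\le\|f\|_1$ and $\|G(f-\sum_ic_i\delta_{x_i})\|_1<\delta$. Consider disjoint balls $B_i=B(x_i,\rho)\Subset\Omega$. For bounded probability densities $a_i$ and $b_i$ that vanish outside $B_i$, set
\[
g=f-\sum_ic_i(a_i+\delta b_i),\qquad u=Gg.
\]
Then $\|g\|_1\le3\|f\|_1$. We claim that, once $\rho$ is small enough,
\begin{equation}\label{eq:ubounds}
\|u\|_1\le\delta+C\delta\|f\|_1\qquad\text{and}\qquad|u|\ge\tfrac12\delta|c_i|\,Gb_i>0\quad\text{in }B_i,
\end{equation}
whatever the densities are. The first bound follows from (G1), since $a_i\to\delta_{x_i}$ weak* as $\rho\to0$. For the second one, (G2) shows that $u+c_i(Ga_i+\delta Gb_i)$ is bounded on $B_i$ independently of $\rho$, while $Gb_i\ge c\gamma(2\rho)-C$ there. Fix such a $\rho$.

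By (G2), $G(x_i,\cdot)$ does not belong to the dual of $L^{N/2}(B_i)$. We can thus find $P_i\in L^\infty_+$, vanishing outside $B_i$, with
\[
\|P_i\|_{N/2}\le\frac{\eps\delta}{2m}\quad\text{and}\quad GP_i(x_i)>1.
\]
Since $GP_i$ is continuous, we may take $b_i$ so concentrated near $x_i$ that $\int P_i\,Gb_i=\int b_i\,GP_i\ge1$. After multiplying $P_i$ by a constant at most $1$, this integral equals $1$. Take $a_i=P_i\,Gb_i$.

Define $h=c_ia_i/u$ in $B_i$, and $h=0$ outside the balls. By \eqref{eq:ubounds}, $|h|\le\frac2\delta\sum_iP_i$. So $h$ is bounded and $\|h\|_{N/2}\le\eps$. Moreover $g+hu=f-\delta\sum_ic_ib_i$, whence
\[
\|g+(V+h)u-f\|_1\le\delta\|f\|_1+\|V\|_\infty\bigl(\delta+C\delta\|f\|_1\bigr).
\]
The constant $C$ depends only on $L$ and $\Omega$, so the right-hand side is at most $\eps$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
For a bounded $f\ne0$, let $O_f$ be the set of $V\in Y$ for which some bounded $g$ satisfies
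\[
\|g\|_1\le3\|f\|_1\quad\text{and}\quad\|g+VGg-f\|_1<\tfrac12\|f\|_1.
\]
This set is open because $Gg$ is bounded, and it is dense by Lemma~\ref{lem:sources}. Let $V$ belong to $O_f$ for all $f$ in a countable family that is dense in $L^1(\Omega)$. By Baire's theorem, such potentials form a dense $G_\delta$ set.

Given any $f\in L^1(\Omega)$, approximate it within $\frac18\|f\|_1$ by a member of the family. This yields a bounded $g$ with
\[
\|g\|_1\le4\|f\|_1,\qquad\|g+VGg-f\|_1\le\tfrac34\|f\|_1,
\]
and hence $\|VGg\|_1\le6\|f\|_1$. Start from $f_0=f$, let $g_j$ be associated in this way with $f_j$, and put $f_{j+1}=f_j-g_j-VGg_j$. The series $\sum_jg_j$ and $\sum_jVGg_j$ converge absolutely in $L^1(\Omega)$, and their sum is $f$. Therefore $u=G(\sum_jg_j)$ satisfies $Vu\in L^1(\Omega)$ and $u=G(f-Vu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
(i) Take $V$ as in Proposition~\ref{prop:onto}, and let $\mu$ be diffuse. Since $|V|\in L^p(\Omega)$, Theorem~\ref{thm:X} provides a solution $w$ with potential $|V|$ and datum $\mu$. Then $w$ is a solution with potential $V$ and datum $\mu+(V-|V|)w$. The function $(V-|V|)w$ is integrable, hence good for $V$. By linearity, $\mu$ is good for $V$.

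(ii) By Theorem~\ref{thm:X}, the distance $d$ from $\mu$ to $\{\tau\in\cM(\Omega):G\tau\in L^{p'}(\Omega)\}$ is positive. Apply Lemma~\ref{lem:fixed} to $S=\{P\in L^\infty_+:\|P\|_p\le\eps\}$. It shows that for every $\eps>0$ some $P\in L^\infty_+$ satisfies
\begin{equation}\label{eq:bad}
\|P\|_p\le\eps\quad\text{and}\quad\|PG_P\mu\|_1>d/2.
\end{equation}
Let $U_m$ be the set of $V\in Y$ for which there exists $P\in L^\infty_+$ with
\[
P\le|V|,\qquad\|P\|_1<1/m,\qquad\|PG_P\mu\|_1>d/2.
\]
By Lemma~\ref{lem:decay}, $\mu$ is not good for any $V\in\bigcap_mU_m$. It remains to prove that $U_m$ is open and dense.

Suppose that $P$ satisfies the last two of these three conditions, and that $V_j\in Y$ are such that $\min\{P,|V_j|\}\to P$ in $L^1(\Omega)$. Then $V_j\in U_m$ for large $j$, by Lemma~\ref{lem:cont}. This observation shows at once that $U_m$ is open.

For density, let $V\in Y$. Take $P$ as in \eqref{eq:bad}, with $\eps$ so small that $\|P\|_1<1/m$, and put $g=2P\chi_{\{|V|<P\}}$. If $Y=L^p(\Omega)$, then $|V+g|\ge P$. So $V+g\in U_m$, and $\|g\|_p\le2\eps$.

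If $Y=H^1(\Omega)$, let $e_Q$ equal $1$ on one half of the cube $Q$, $-1$ on the other half, and $0$ elsewhere. Set
\[
h_j=\sum_{Q\in\cQ_j}e_Q\fint_Qg.
\]
Each $e_Q/|Q|$ is an atom, so $\|h_j\|_Y\le C\|g\|_1\le2C\eps$. Also, $|h_j|=E_{\cQ_j}g\to g$ in $L^1(\Omega)$. Considering separately the sets $\{|V|<P\}$ and $\{|V|\ge P\}$, we see that
\[
(P-|V+h_j|)^+\le\bigl||h_j|-g\bigr|.
\]
By the observation above, $V+h_j\in U_m$ for large $j$. As $\eps$ can be taken arbitrarily small, $U_m$ is dense.
\end{proof}

\end{document}
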